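\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\cwp}{c_{\mathrm{wp}}}
\newcommand{\eps}{\varepsilon}

\title{\bf Hyperbolic spheres with many cusps:\\ one Galton--Watson vertex per cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

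\begin{document}
\maketitle

\begin{abstract}
Budd and Curien proved that a Weil--Petersson random hyperbolic sphere with $n+1$ cusps converges to the Brownian sphere when distances are multiplied by $n^{-1/4}$, and that it has a Benjamini--Schramm limit. We give a short proof of both theorems, including the scaling constant. We divide the cut locus of one cusp into pieces that contain exactly one cusp each. These pieces form a single-type Galton--Watson tree conditioned on its number of vertices, and the area carried by a piece is $\pi$ times its degree. The constant is obtained from two martingales.
\end{abstract}

\tableofcontents

\section{Introduction}

Large random planar maps have a universal scaling limit, the Brownian sphere \cite{LG13,Mie13}. Budd and Curien \cite{BC} showed that hyperbolic spheres with many cusps have the same limit. This paper reproves their two main theorems by a shorter route.

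\paragraph{Weil--Petersson spheres.} For $n\geq2$, let $\mathcal M_{0,n+1}$ be the moduli space of hyperbolic spheres with cusps numbered $1,\dots,n+1$, and let $\cS_n$ be sampled from its normalized Weil--Petersson measure. This measure is invariant under renumbering the cusps. We write $d$ for the distance in $\cS_n$ and $\mu_{\rm hyp}$ for its area measure, of total mass $2\pi(n-1)$. Let $\mathfrak c_i$ be the open neighborhood of cusp $i$ bounded by a horocycle of length $1$. These horoballs are embedded and have disjoint closures \cite[Theorem 4.4.6]{Bus}. Their complement $\cS_n^\circ$ is compact, and we equip it with the restriction of $d$.

\paragraph{Main results.} Given $\cS_n$, let $\circ_n$ be a point sampled proportionally to area. The following are Theorems 1 and 2 of \cite{BC}.

\begin{theorem}[Local limit]\label{thm:local}
There is a random pointed complete hyperbolic surface $(\cS_\infty,\circ_\infty)$, with an infinite discrete set of cusps and homeomorphic to $\R^2\setminus\mathbb Z^2$, such that for every $r>0$ the ball of radius $r$ around $\circ_n$ converges in total variation to the ball of radius $r$ around $\circ_\infty$.
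\end{theorem}

\begin{theorem}[Scaling limit]\label{thm:global}
Let $(\mathbf m_\infty,D^*,\mu)$ be the Brownian sphere, let $c_0$ be the first positive zero of the Bessel function $J_0$, and put $\cwp=2\pi/\sqrt{3c_0}$. Then
\begin{align*}
(\cS_n^\circ,\,n^{-1/4}d)&\xrightarrow[n\to\infty]{(d)}(\mathbf m_\infty,\,\cwp D^*),\\
\Big(\cS_n,\,n^{-1/4}d,\,\frac{\mu_{\rm hyp}}{2\pi(n-1)}\Big)&\xrightarrow[n\to\infty]{(d)}(\mathbf m_\infty,\,\cwp D^*,\,\mu),
\end{align*}
the first in the Gromov--Hausdorff sense and the second in the Gromov--Prokhorov sense.
\end{theorem}

\paragraph{Earlier work.} The proof in \cite{BC} encodes $\cS_n$ by the cut locus of a cusp, following Bowditch--Epstein \cite{BE} and Penner \cite{Pen12}. This is a binary tree with $n$ leaves, decorated by angles. It splits into \emph{blobs}, which form a Galton--Watson tree. Since only some blobs carry a leaf, that tree is not conditioned on its size. Budd and Curien therefore enumerate the blobs, compare two conditionings by local limit estimates, and transfer heights, labels and leaf counts from one tree to the other. They obtain $\cwp$ from the invariant laws of two Markov processes and a Poisson equation. Budd, Meeusen and Zonneveld \cite{BMZ} later extended the encoding to geodesic boundaries, and gave a second derivation of $\cwp$ from an exact three-point function. We know of no other proof of the convergence.

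\paragraph{One cusp per piece.} We keep the encoding, and merge the blobs into \emph{pieces} that contain exactly one leaf each. This has three consequences.
\begin{itemize}
\item Fixing the number of cusps becomes fixing the number of vertices of a Galton--Watson tree. The classical invariance principle applies directly, with no enumeration, change of conditioning or change of time.
\item The area above a piece is exactly $\pi$ times its degree. The area measure is thus the uniform measure on the contour, and needs no separate limit theorem.
\item The constant $\cwp$ depends only on two second moments of a single piece, and optional stopping gives both.
\end{itemize}
For Theorem \ref{thm:local}, a transport of area to the nearest leaf replaces the construction of a second infinite tree.

\paragraph{Credits and inputs.} The encoding, the function $F$, the blobs and their mirror symmetry, and the two distance bounds \eqref{eq:cactus} and Lemma \ref{lem:geo}(b) come from \cite{BC}. We prove all that we need about them. Our angles are those of \cite{BMZ}. The merging rule adapts a transformation of Rizzolo \cite{Riz}; see also \cite{ABD}. The identification of the limiting metric is Le Gall's rerooting argument \cite{LG13}. The limit \eqref{eq:Q} below corresponds to a Bessel integral for which \cite{BC} refers to MathOverflow question 393947. We include a short evaluation and claim no novelty for it.

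Besides textbook facts, we quote three results: Penner's formula \eqref{eq:penner}, the invariance principle for locally centered labeled Galton--Watson trees (Theorem \ref{thm:snake}), and Le Gall's identity \eqref{eq:reroot}. The proof in \cite{BC} uses versions of all three. That paper also contains further results on the binary tree itself, which we neither need nor reprove.

Part I sets up the encoding, Part II studies the tree of pieces, and Part III returns to the surfaces.

\section*{Index of notation}
\begin{tabular}{ll}
$\Omega$, $h$ & Ford domain, and the function $-\log\Im z$ on it\\
$r_e$, $\ell_e$, $\phi_{v,e}$ & radius, label and angles of an edge $e$\\
$\bT_n$, $\mathfrak t_n$ & angled tree of $\cS_n$, and its tree of pieces\\
$L(u)$, $\kappa(u)$ & label and cost of a piece $u$\\
$\xi$, $Y_j$ & number of exits of a non-root piece, and their label increments\\
$\sigma^2$, $\rho^2$ & $\operatorname{Var}\xi$ and $\E\sum_jY_j^2$
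\end{tabular}

\part{From surfaces to a branching process}

We read a tree off the Ford domain, compute its law, and realize this law by a branching process.

\section{Ford domains and angled trees}

Let $X=\mathbb H/\Gamma\in\mathcal M_{0,n+1}$, where $\mathbb H$ is the upper half-plane. We call cusp $n+1$ the \textbf{origin} and cusp $1$ the \textbf{root}. Lift the origin to $\infty$, and let $z\mapsto z+W$ generate its stabilizer. The Ford domain is
\[
\Omega=\{z\in\mathbb H:\ \Im z\geq\Im\gamma z\text{ for all }\gamma\in\Gamma\}.
\]
We use its classical description \cite[Chapter 9]{Bea}. The set $\Omega$ is the common exterior of a family of discs centered on $\R$. Its boundary, which we call the \textbf{floor}, is a $W$-periodic chain of circular arcs, with finitely many arcs per period. The points where the floor touches $\R$ represent the cusps $1,\dots,n$. The surface $X$ is obtained from $\Omega/W\mathbb Z$ by gluing the arcs in pairs, and paired arcs are mirror images of each other in a vertical line.

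The gluing preserves heights, so $h=-\log\Im z$ descends from $\Omega$ to a $1$-Lipschitz function on $X$. The glued floor, completed by the $n$ cusps, is a connected graph in the sphere whose complement is a disc. It is therefore a plane tree, and one period of the floor is its contour. Each edge $e$ comes from two arcs with a common radius $r_e$. Its \textbf{label} is $\ell_e=-\log r_e$.

Travel along an edge $e$ from one end $v$ to the other end $v'$, and let $\theta$ be the angle between the direction of travel and the upward vertical. This angle increases, and the current height is $r_e\sin\theta$. The horizontal displacement is $r_e\sin\theta\,\rmd\theta$, so that
\begin{equation}\label{eq:area}
\text{the hyperbolic area above an arc equals the increase of $\theta$ along it.}
\end{equation}
Let $\phi_{v,e}$ be the initial value of $\theta$, which is $0$ if $v$ is a cusp. The final value is $\pi-\phi_{v',e}$. The total angle around a vertex $v$ that is not a cusp is $2\pi$. Hence
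\begin{equation}\label{eq:angles}
\phi_{v,e}+\phi_{v',e}<\pi\quad\text{for }e=vv',\qquad\qquad \sum_{e\ni v}\phi_{v,e}=\pi\quad\text{if $v$ is not a cusp},
\end{equation}
and at such a vertex
\begin{equation}\label{eq:height}
\ell_e=h(v)+\log\sin\phi_{v,e}.
\end{equation}

An \textbf{angled tree} is a plane tree whose inner vertices have degree $3$, with angles $\phi_{v,e}$ that vanish at the leaves, are positive elsewhere, and satisfy \eqref{eq:angles} with the leaves as cusps. Lebesgue measure on angled trees is the sum over shapes of the product, over inner vertices, of $\rmd\phi_1\rmd\phi_2$, where $\phi_1,\phi_2$ are any two of the three angles. We shall twice use the identity
\begin{equation}\label{eq:cot}
\cot\phi_1\cot\phi_2+\cot\phi_2\cot\phi_3+\cot\phi_3\cot\phi_1=1\qquad(\phi_1+\phi_2+\phi_3=\pi).
\end{equation}

\begin{proposition}[The encoding]\label{prop:code}
Almost surely, the tree of $\cS_n$ is an angled tree whose leaves are the cusps $1,\dots,n$. Root it at cusp $1$ and forget the other numbers. The resulting tree $\bT_n$ is distributed according to normalized Lebesgue measure on angled trees with $n$ leaves, rooted at a leaf.
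\end{proposition}

\begin{proof}
\emph{Other shapes are negligible.} Suppose that the tree has $N$ edges. Up to similarity, the floor is determined by the shape and by $\deg v-1$ numbers at each vertex $v$: the ratios of the radii if $v$ is a cusp, and the angles otherwise. These are $N-1$ numbers in all, and the generators of $\Gamma$ depend smoothly on them. The corners of $\Omega$ are smaller than $\pi$, so vertices that are not cusps have degree at least $3$. Hence $N\leq2n-3$, with equality only if the cusps are leaves and all other degrees are $3$. Since $\dim\mathcal M_{0,n+1}=2n-4$, the other shapes have measure zero.

\emph{Every angled tree with numbered leaves occurs exactly once.} Given such a tree, \eqref{eq:height} determines the radii up to a common factor. Lay the arcs side by side in contour order, extend periodically, and glue the region $\Omega$ above them. The total angle at each inner vertex is $2\pi$. At a leaf placed at $x\in\R$, with radius $r$, the gluing map adds $1/r$ to $1/(z-x)$. It is thus parabolic, and the horoball with boundary length $1$ is the disc
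\begin{equation}\label{eq:horo}
|z-x|^2<r\Im z .
\end{equation}
We obtain a complete hyperbolic sphere $\mathbb H/\Gamma$ with $n+1$ cusps. The function $h$ lifts to a $\Gamma$-invariant $1$-Lipschitz function on $\mathbb H$ that equals $-\log\Im z$ on $\Omega$. Joining any $w\in\mathbb H$ vertically to $\Omega$ gives $h(w)\leq-\log\Im w$. Taking $w=\gamma z$ with $z\in\Omega$ gives $\Im\gamma z\leq\Im z$. So $\Omega$ is contained in the Ford domain, and equals it because the two have the same area per period.

\emph{The measure.} For each edge $e$, the vertical rays above two matching points of its arcs form a path from the origin to itself. Together with the vertical lines above the leaves, these paths form an ideal triangulation. It has one triangle for each inner vertex and one self-folded triangle for each leaf.

Choose a horocycle at each cusp, and let the lambda-length of a side be $\rme^{t/2}$, where $t$ is its signed length between the horocycles. Penner's formula \cite{Pen92,Pen12} states that the Weil--Petersson symplectic form is a fixed multiple of
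\begin{equation}\label{eq:penner}
\sum_{\text{triangles}}\ \sum_{i\in\mathbb Z/3\mathbb Z}\rmd\log\lambda_i\wedge\rmd\log\lambda_{i+1},
\end{equation}
where $\lambda_1,\lambda_2,\lambda_3$ are the lambda-lengths of the sides in clockwise order.

Self-folded triangles contribute zero, and each term depends only on the ratios of its $\lambda_i$. The gluing map of $e$ sends $\{\Im z>1\}$ to a disc of diameter $r_e^2$, so the side dual to $e$ has lambda-length $1/r_e$. By \eqref{eq:height}, the $\lambda_i$ at an inner vertex are proportional to the $\sin\phi_i$. By \eqref{eq:cot}, this vertex contributes
\[
\sum_i\cot\phi_i\cot\phi_{i+1}\,\rmd\phi_i\wedge\rmd\phi_{i+1}=\pm\,\rmd\phi_1\wedge\rmd\phi_2 .
\]
The volume form is therefore Lebesgue measure, up to a factor depending only on $n$. Finally, every rooted plane tree has the same number $(n-1)!$ of numberings.
\end{proof}

\section{The branching process}

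Put $a=c_0/\pi$ and define
\[
F_b(\theta)=\frac{b}{2\theta}J_1(b\theta),\qquad F=F_a,\qquad J(\theta)=J_0(a\theta).
\]
The Laplace transforms of $F_b$, $J$ and $\theta J_1(a\theta)/a$ are $\frac12(\sqrt{p^2+b^2}-p)$, $(p^2+a^2)^{-1/2}$ and $(p^2+a^2)^{-3/2}$. Writing $*$ for convolution on $\R_+$, we deduce
\begin{equation}\label{eq:bessel}
F_b'=-F_b*F_b,\qquad J'=-2F*J,\qquad (J*J*J)(\pi)=\frac{2\pi^2}{a^2}F(\pi).
\end{equation}
The function $F$ is positive and decreasing on $[0,\pi]$, while $J(\pi/2)>0$ and $J(\pi)=0$.

Orient the edges of an angled tree away from the root, and scale so that the root edge has label $0$. The angle $\theta$ starts at $0$ and increases along the edges. An edge either reaches $\theta=\pi$ and ends at a leaf, or splits at some angle $\psi<\pi$ into two edges starting at angles $\alpha,\beta$ with $\alpha+\beta=\psi$. By \eqref{eq:height}, the labels then change by
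\begin{equation}\label{eq:step}
\log\sin\alpha-\log\sin\psi\qquad\text{and}\qquad\log\sin\beta-\log\sin\psi .
\end{equation}

Let $\P_\theta$ be the law of the following random tree, grown from an edge starting at angle $\theta$. The edge ends at a leaf with probability $F(\pi)/F(\theta)$. Otherwise it splits, with density
\[
\frac{F(\alpha)F(\beta)}{F(\theta)}\,\mathbf 1_{\theta<\alpha+\beta<\pi}\,\rmd\alpha\,\rmd\beta,
\]
and the two new edges continue independently by the same rule. By \eqref{eq:bessel}, the total probability is $1$. More precisely, the edge reaches an angle $\tau\in(\theta,\pi]$ with probability $F(\tau)/F(\theta)$, and it then continues as under $\P_\tau$.

The factors telescope: under $\P_0$, a tree with $n$ leaves, root included, has the constant density $F(\pi)^{n-1}/F(0)$. Hence \emph{$\bT_n$ has the law $\P_0$ conditioned on having $n$ leaves.}

\part{The tree of pieces}

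We now find a single-type Galton--Watson tree with one vertex per leaf, and compute its parameters.

\section{Blobs and pieces}

A \textbf{gate} is a point of an edge at which $\theta=\pi/2$. It is the top of its circle, so $h=\ell_e$ there. Cutting at all gates divides the tree into \textbf{blobs}. Each blob other than that of the root has one entrance gate and some exit gates, ordered from left to right. Under $\P_0$, these blobs are independent copies of the first blob under $\P_{\pi/2}$.

Inside a blob, call an edge \emph{acute} if it starts at an angle below $\pi/2$, and \emph{obtuse} otherwise. An acute edge either stops at a gate or splits into two acute edges. An obtuse edge has at most one obtuse child. So the obtuse edges form a path, and only the last of them can end at a leaf. Every blob therefore contains at most one leaf, and the root blob contains only the root.

\begin{definition}[Pieces]
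The root blob is a piece. Behind each exit of a piece starts a new piece, built as follows. Take the blob behind this gate. As long as the last blob taken has no leaf, add the blob behind its leftmost exit. The gates not used in this way are the exits of the new piece.
\end{definition}

Each piece contains exactly one leaf. The pieces form a plane tree, which we denote by $\mathfrak t_n$ in the case of $\bT_n$. The label $L(u)$ of a piece $u$ is the label of its entrance gate, and the root piece has label $0$. Under $\P_0$ the non-root pieces are i.i.d. We write $\xi$ for the number of exits of such a piece, and $Y_1,\dots,Y_\xi$ for their labels minus the label of the entrance. We write $K$ for the number of exits of the root piece.

All our error terms are controlled by the \textbf{cost}
\[
\kappa(u)=\sum_{v\text{ inner vertex of }u}\Big(1+\sum_{e\ni v}|\log\sin\phi_{v,e}|\Big).
\]
Indeed, by \eqref{eq:height}, every edge $e$ and inner vertex $v$ of $u$ satisfy
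\begin{equation}\label{eq:cost}
|\ell_e-L(u)|\leq\kappa(u),\qquad|h(v)-L(u)|\leq\kappa(u).
\end{equation}
Moreover the degree of $u$ in the tree of pieces is one more than its number of inner vertices, so it is at most $1+\kappa(u)$.

\begin{lemma}[Tails and centering]\label{lem:tails}
The cost of a piece, root or not, has an exponential moment. There is $c>0$ such that $\P(\xi=k)\geq c^{k+1}$ for all $k\geq0$. Finally, $\E[Y_j\mid\xi=k]=0$ for $1\leq j\leq k$.
\end{lemma}

\begin{proof}
We use the following remark. Suppose that $N$ has an exponential moment, and that $X_i\geq0$ satisfy $\E[\rme^{\delta X_i}\mid X_1,\dots,X_{i-1}]\leq C$ for some $\delta>0$. Then $X_1+\dots+X_N$ has an exponential moment. Indeed, it exceeds $t$ with probability at most $\P(N>\eps t)+C^{\eps t}\rme^{-\delta t}$, and we can take $\eps$ small.

An acute edge reaches its gate with probability at least
\[
\frac{F(\pi/2)}{F(0)}=\frac{4J_1(c_0/2)}{c_0}\geq1-\frac{c_0^2}{32}>\frac34 .
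\]
Its descendants in the blob are thus dominated by a subcritical binary Galton--Watson tree, whose size has an exponential moment. An obtuse edge ends at a leaf with probability at least $F(\pi)/F(0)$. So the number of obtuse edges in a blob and the number of blobs in a piece both have geometric tails. Applying the remark twice, we see that the number of edges of a piece has an exponential moment. When we reveal these edges one at a time, the conditional density of $(\alpha,\beta)$ is at most $F(0)^2/F(\pi)$. Small negative powers of $\sin\alpha\sin\beta\sin(\alpha+\beta)$ are integrable, so the remark applies a third time and gives the claim on $\kappa$.

A leafless blob with two exits has positive probability, and so does a blob with a leaf and no exit. A piece made of $k$ blobs of the first kind and one of the second has $\xi=k$. This gives the lower bound.

Let the \emph{type} of a non-root blob record its number of exits and whether it has a leaf. By telescoping, the law of a blob given its type is normalized Lebesgue measure. Apart from the angle sums at vertices, the constraints are the following. Every half-edge leading to a gate has angle less than $\pi/2$. On every complete edge, the two angles have sum less than $\pi$ and one of them exceeds $\pi/2$. These constraints do not distinguish the entrance from the exits, nor left from right. So reflecting the blob and declaring its $j$th exit to be the entrance preserves its law. The old entrance becomes the $j$th exit, and the label difference between the two changes sign. This difference is therefore centered given the type.

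The types of the blobs of a piece determine $\xi$, and they determine through which gates each exit is reached. Given these types, each $Y_j$ is a sum of centered variables.
\end{proof}

\section{Two martingales}

\begin{proposition}[The constants]\label{prop:constants}
Put $\eta=J(\pi/2)/F(\pi/2)$, $\sigma^2=\operatorname{Var}\xi$ and $\rho^2=\E\sum_{j\leq\xi}Y_j^2$. Then
\[
\E\xi=1,\qquad\sigma=\frac{2\pi}{a\eta},\qquad\rho^2=\frac{4\pi^2}{3a^2\eta}.
\]
In particular $\rho\sqrt{2/\sigma}=\sqrt{4\pi/(3a)}=\cwp$.
\end{proposition}

\begin{proof}
Reveal a non-root piece one edge at a time. An edge starting at angle $\theta$ is followed until it splits or reaches $\tau$, the first of the values $\pi/2,\pi$ that exceeds $\theta$. Call \emph{tips} the forward ends of the revealed part. At the start there is one tip, with angle $\pi/2$. At the end there are $\xi$ tips with angle $\pi/2$ and one with angle $\pi$.

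\emph{The offspring.} For $0<b\leq a$ put $f_b=F_b/F$. Since $\partial_bF_b(\theta)=\frac b2J_0(b\theta)\geq0$, we have $0<f_b\leq1$ on $[0,\pi]$. Integrating $F_b'=-F_b*F_b$ over $[\theta,\tau]$ gives
\[
f_b(\theta)=\frac{F(\tau)}{F(\theta)}f_b(\tau)+\iint_{\theta<\alpha+\beta<\tau}\frac{F(\alpha)F(\beta)}{F(\theta)}f_b(\alpha)f_b(\beta)\,\rmd\alpha\,\rmd\beta .
\]
This says that the product of $f_b$ over the tips is a bounded martingale. Therefore
\[
\E\big[f_b(\pi/2)^{\xi-1}\big]=1/f_b(\pi).
\]
For $b=a-t$, the formula for $\partial_bF_b$ and $J_0'=-J_1$ give
\[
\log f_b(\pi/2)=-\tfrac12a\eta t+O(t^2),\qquad f_b(\pi)=1-\tfrac12\pi^2t^2+O(t^3).
\]
Comparing terms of order $t$ gives $\E\xi=1$. Comparing terms of order $t^2$ gives $\sigma a\eta/2=\pi$.

\emph{The labels.} Fix $\eps\in(0,\pi/4)$ and let $\chi=\max(\log\sin,\log\sin\eps)$, so that $\chi'=\cot\cdot\,\mathbf 1_{(\eps,\pi-\eps)}$. Define truncated labels $\ell^\eps$, equal to $0$ at the entrance, by using $\chi$ instead of $\log\sin$ in \eqref{eq:step}. They are bounded by $\kappa$. Let $Y_j^\eps$ and $Y_*^\eps$ be their values at the exits and at the leaf.

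For small $s$, the equation $g_s=J+s\,J*(\chi'g_s)$ has a bounded solution on $[0,\pi]$, given by a convergent power series in $s$. By \eqref{eq:bessel}, $g_s'=s\chi'g_s-2F*g_s$. Thus $G_s=\rme^{-s\chi}g_s$ satisfies
\[
G_s'(\psi)=-2\int_0^\psi F(\psi-\alpha)\,\rme^{s(\chi(\alpha)-\chi(\psi))}\,G_s(\alpha)\,\rmd\alpha .
\]
Integrating over $[\theta,\tau]$ as before shows that the sum of $\rme^{s\ell^\eps}G_s(\theta)/F(\theta)$ over the tips is a martingale. It is dominated by a multiple of $(1+\kappa)\rme^{|s|\kappa}$, which is integrable for small $s$. Therefore
\begin{equation}\label{eq:linear}
\frac{G_s(\pi/2)}{F(\pi/2)}\Big(1-\E\sum_j\rme^{sY_j^\eps}\Big)=\frac{G_s(\pi)}{F(\pi)}\,\E\big[\rme^{sY_*^\eps}\big].
\end{equation}

We expand $g_s(\pi)$, using $\chi'(\pi-\theta)=-\chi'(\theta)$. The constant term is $J(\pi)=0$. The coefficient of $s$ is $\int_0^\pi J(\pi-\theta)\chi'(\theta)J(\theta)\,\rmd\theta=0$. The coefficient of $s^2$ is $-Q_\eps$, where
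\[
Q_\eps=\iint_{\substack{\phi_1+\phi_2+\phi_3=\pi\\ \phi_i>0}}J(\phi_1)J(\phi_2)J(\phi_3)\,\chi'(\phi_1)\chi'(\phi_3)\,\rmd\phi_1\rmd\phi_2 .
\]
Since $G_0=J$, the terms of order $s^2$ in \eqref{eq:linear} give $\E\sum_j(Y_j^\eps)^2=2Q_\eps/(\eta F(\pi))$.

On the region where all $\phi_i>\eps$, symmetry and \eqref{eq:cot} allow us to replace $\chi'(\phi_1)\chi'(\phi_3)$ by $1/3$. Elsewhere the integrand vanishes unless $\phi_2\leq\eps<\phi_1,\phi_3$. There we may assume $\phi_1\leq\phi_3$. Then $|\cot\phi_1|\leq1/\phi_1$, and $J(\phi_3)\cot\phi_3$ is bounded because $\phi_3\geq\pi/4$ and $J(\pi)=0$. This part contributes $O(\eps\log(1/\eps))$. Hence
\begin{equation}\label{eq:Q}
Q_\eps\xrightarrow[\eps\to0]{}\frac13(J*J*J)(\pi)=\frac{2\pi^2}{3a^2}F(\pi).
\end{equation}
As $\sum_j(Y_j^\eps)^2\leq\kappa^3$, dominated convergence gives the value of $\rho^2$.
\end{proof}

\section{Large trees}

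Away from its root, the tree of pieces under $\P_0$ is a critical aperiodic Galton--Watson tree, and $\mathfrak t_n$ is this tree conditioned to have $n$ vertices.

Let $p_m$ be the probability of having $m$ pieces under $\P_{\pi/2}$. By Kemperman's formula, $k$ independent such trees have $m$ pieces in total with probability $\frac km\P(\xi_1+\dots+\xi_m=m-k)$. By the local limit theorem this is at most $Ckm^{-3/2}$, and for fixed $k$ it is equivalent to $kp_m\sim k(2\pi\sigma^2)^{-1/2}m^{-3/2}$. Dominated convergence gives
\begin{equation}\label{eq:size}
\P_0(n\text{ pieces})\sim\E[K]\,p_n .
\end{equation}
Put $M_n=\log n+\max_{u\in\mathfrak t_n}\kappa(u)$. By Lemma \ref{lem:tails}, \eqref{eq:size} and a union bound over the first $n$ pieces in depth-first order, there is a constant $A$ such that
\begin{equation}\label{eq:M}
\P(M_n>A\log n)\longrightarrow0 .
\end{equation}

\subsection{The local limit}

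Let $\bT_\infty$ be the following version of Kesten's tree \cite{Kes}. Take a root piece biased by $K$ and mark a uniform exit. Behind it put a piece biased by $\xi$ and mark a uniform exit, and continue in this way forever. Behind every unmarked exit put an independent tree of law $\P_{\pi/2}$, which is almost surely finite. The \textbf{$k$th trunk} is the finite part of $\bT_\infty$ that precedes the $k$th marked gate. The labels $\Lambda_1,\Lambda_2,\dots$ of the marked gates form a random walk whose steps have mean $0$ and variance $\rho^2>0$. Hence
\begin{equation}\label{eq:liminf}
\liminf_{k\to\infty}\Lambda_k=-\infty\quad\text{almost surely}.
\end{equation}

\begin{lemma}[Trunks]\label{lem:trunk}
Fix $k\geq1$. With probability tending to $1$, there is a vertex of generation $k$ in $\mathfrak t_n$ whose subtree has more than $n/2$ vertices. The part of $\bT_n$ preceding its entrance gate converges in total variation to the $k$th trunk. Given this part, if it has $m$ pieces, the rest has law $\P_{\pi/2}$ conditioned on having $n-m$ pieces.
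\end{lemma}

\begin{proof}
There is at most one such vertex. The last claim is the branching property. The same property shows that the subprobability law of the preceding part has density
\[
\mathbf 1_{m<n/2}\,\frac{\E[K]\,p_{n-m}}{\P_0(n\text{ pieces})}
\]
with respect to the law of the $k$th trunk. By \eqref{eq:size} this density tends to $1$ pointwise, and Scheff\'e's lemma concludes.
\end{proof}

\subsection{The scaling limit}

Let $\be$ be a normalized Brownian excursion. Given $\be$, let $Z$ be the continuous centered Gaussian process with covariance $\min_{[s,t]}\be$ for $s\leq t$. For a plane tree with $n$ vertices, let $u_0,\dots,u_{2n-2}$ be its contour sequence, put $u(t)=u_{\lfloor(2n-2)t\rfloor}$, and write $|u|$ for the generation of $u$.

\begin{theorem}[Invariance principle \cite{MM,Mie08}]\label{thm:snake}
Consider a labeled Galton--Watson tree in which each vertex independently has $\xi$ children, with label increments $Y_1,\dots,Y_\xi$. Assume that $\xi$ is aperiodic, with mean $1$, variance $\sigma^2>0$ and an exponential moment. Assume that $\E[Y_j\mid\xi=k]=0$, that $\E[\max_j|Y_j|^9\mid\xi=k]$ grows at most polynomially in $k$, and that $\rho^2=\E\sum_jY_j^2>0$. Then, conditionally on having $n$ vertices,
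\begin{equation}\label{eq:snake}
\Big(\frac{|u(t)|}{n^{1/2}},\ \frac{L(u(t))}{n^{1/4}}\Big)_{t\in[0,1]}\xrightarrow[n\to\infty]{(d)}\Big(\frac2\sigma\,\be_t,\ \rho\sqrt{\frac2\sigma}\,Z_t\Big)_{t\in[0,1]}
\end{equation}
for the uniform norm.
\end{theorem}

This is the one-type case of \cite[Theorems 2 and 4]{Mie08}, where the vertices are listed in depth-first order. The passage to contour order is standard, and the contour form above is contained in \cite[Theorem 1.1]{ADGM}.

\begin{proposition}\label{prop:snake}
The convergence \eqref{eq:snake} holds for $\mathfrak t_n$, with $\rho\sqrt{2/\sigma}=\cwp$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:tails}, $\P(\kappa>t\mid\xi=k)\leq Cc^{-k-1}\rme^{-\delta t}$, so $\E[\kappa^9\mid\xi=k]=O(k^9)$. Since $|Y_j|\leq\kappa$, Lemma \ref{lem:tails} and Proposition \ref{prop:constants} supply all the hypotheses of Theorem \ref{thm:snake}. By Lemma \ref{lem:trunk} with $k=1$, the tree $\mathfrak t_n$ consists of a conditioned Galton--Watson tree and a remainder whose size and labels are tight. The remainder does not affect \eqref{eq:snake}.
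\end{proof}

\part{Limits of the surfaces}

We deduce Theorem \ref{thm:local} from Lemma \ref{lem:trunk}, and Theorem \ref{thm:global} from Proposition \ref{prop:snake}.

\section{The Benjamini--Schramm limit}

\subsection{The infinite surface}

Lay out the contour of the $k$th trunk as a floor, starting and ending at the marked gate. Glue the region above it along paired arcs, and call the result $X^{(k)}$. The two vertical rays that bound the region join into a complete geodesic $\partial X^{(k)}$, on which $h\leq\Lambda_k$.

The surface of any finite angled tree with this trunk contains $X^{(k)}$ as one side of that geodesic. So $X^{(k)}$ is complete and has finitely many cusps, and its interior is an open disc once the cusps are filled in. The surfaces $X^{(k)}$ increase with $k$. Let $X^{(\infty)}$ be their union. Since $h$ is $1$-Lipschitz, in any of these surfaces containing $X^{(k)}$ we have
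\begin{equation}\label{eq:cactus}
B_r(z)\subset X^{(k)}\qquad\text{whenever }z\in X^{(k)}\text{ and }h(z)>\Lambda_k+r .
\end{equation}
By \eqref{eq:liminf}, every ball of $X^{(\infty)}$ lies in some $X^{(k)}$. Hence $X^{(\infty)}$ is complete, and its cusps form an infinite discrete set. With the cusps filled in, it is an increasing union of open discs, hence a plane. So $X^{(\infty)}$ is homeomorphic to $\R^2\setminus\mathbb Z^2$.

\subsection{Proof of Theorem \ref{thm:local}}

Almost every point $z$ lies above a unique edge of the angled tree. Let $\Delta(z)$ be the graph distance from this edge to the set of leaves. Put $w(z)=1/m$ if the root is one of the $m$ leaves nearest to this edge, and $w(z)=0$ otherwise.

Let $V_j$ be the set of vertices of $\bT_n$ at distance at least $j$ from all leaves. The vertices of $V_{j+1}$ have degree $3$ in the forest induced on $V_j$, so $|V_{j+1}|\leq|V_j|/2$. This forest has at most $|V_j|\leq2^{-j}(2n-2)$ edges, and by \eqref{eq:area} the area above an edge is at most $2\pi$. Therefore
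\begin{equation}\label{eq:near}
\P(\Delta(\circ_n)\geq j)\leq2^{1-j}\qquad\text{for all }n .
\end{equation}

Let $f$ be a measurable function of the ball of radius $r$ around the base point, with $|f|\leq1$. The $n$ leaves play symmetric roles, and the weights $w(z)$ for the $n$ choices of root add up to $1$. Hence
\begin{equation}\label{eq:transport}
\E\big[f(\cS_n,\circ_n)\mathbf 1_{\Delta(\circ_n)<j}\big]=\frac{n}{2\pi(n-1)}\,\E\int_{\cS_n}f(\cS_n,z)\,w(z)\mathbf 1_{\Delta(z)<j}\,\mu_{\rm hyp}(\rmd z).
\end{equation}
For fixed $j$, the weight $w\mathbf 1_{\Delta<j}$ is determined by a bounded neighborhood of the root in the tree, and it is supported on a region of bounded area.

By Lemma \ref{lem:trunk}, we can couple $\bT_n$ and $\bT_\infty$ so that they share their $k_n$th trunk with probability tending to $1$, for some $k_n\to\infty$. By \eqref{eq:cactus} and \eqref{eq:liminf}, the integrands on $\cS_n$ and on $X^{(\infty)}$ then agree outside a part of this region whose area tends to $0$ in probability. So the right side of \eqref{eq:transport} converges, uniformly in $f$, to the same expression on $X^{(\infty)}$ with prefactor $1/(2\pi)$. Letting $j\to\infty$ and using \eqref{eq:near}, we get
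\[
\E f(\cS_n,\circ_n)\longrightarrow\frac1{2\pi}\,\E\int_{X^{(\infty)}}f(X^{(\infty)},z)\,w(z)\,\mu_{\rm hyp}(\rmd z),
\]
again uniformly in $f$. Taking $f=1$ shows that the right side defines a probability law on pointed surfaces. This is the law of $(\cS_\infty,\circ_\infty)$. \qed

\section{The Brownian sphere limit}

\subsection{The limiting space}

For $s\leq t$ in $[0,1]$, write $s\sim t$ if $\be_s=\be_t=\min_{[s,t]}\be$, and put
\[
D^\circ(s,t)=D^\circ(t,s)=Z_s+Z_t-2\max\Big(\min_{[s,t]}Z,\ \min_{[0,s]\cup[t,1]}Z\Big).
\]
Let $D^*$ be the largest pseudo-metric that is at most $D^\circ$ and vanishes on the pairs $s\sim t$. The Brownian sphere is the quotient $\mathbf m_\infty=[0,1]/\{D^*=0\}$. We write $\mathbf p$ for the projection, and $\mu$ is the image of Lebesgue measure under $\mathbf p$. Le Gall \cite[Corollary 7.3 and Section 8.3]{LG13} proved that, for uniform variables $U,V$ independent of each other and of $(\be,Z)$,
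\begin{equation}\label{eq:reroot}
D^*(U,V)\overset{(d)}{=}Z_U-\min Z .
\end{equation}

\subsection{Areas and distances}

This subsection is deterministic. We write $M=M_n\geq\log n$, and the constants in $O(\cdot)$ are absolute.

Cut the floor at both copies of the entrance gate of each non-root piece. One period is divided into $2n-2$ \textbf{stretches} $I_0,\dots,I_{2n-3}$, with at most $6n$ arcs in total. The stretch $I_i$ belongs to the piece $u_i$ of the contour sequence of $\mathfrak t_n$. We extend the indices periodically. A piece $u$ owns $\deg u$ stretches per period, and we let $X_u\subset\cS_n$ be the region above them.

If the leaf of $u$ is at $x\in\R$ and has radius $r$, let $q_u\in X_u$ be the image of $x+ir$. By \eqref{eq:horo}, this point lies on the horocycle of length $1$ around that cusp, and so $q_u\in\cS_n^\circ$. Call $z\in X_u$ \textbf{good} if $|h(z)-L(u)|\leq2M$. By \eqref{eq:cost}, the point $q_u$ and the gates of $u$ are good.

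\begin{lemma}\label{lem:geo}
\begin{enumerate}
\item[(a)] The area of $X_u$ is $\pi\deg u$.
\item[(b)] If $z$ lies above $I_i$ and $z'$ above $I_j$, with $i\leq j\leq i+2n-2$, then
\[
d(z,z')\leq h(z)+h(z')-2\min\{h(z),h(z'),L(u_i),\dots,L(u_j)\}+O(M).
\]
\item[(c)] The good points of $X_u$ are within $O(M^2)$ of $q_u$. The points of $\cS_n$ that are not good have total area $O(1)$.
\item[(d)] We have $d(q_u,\mathfrak c_{n+1})=L(u)-\min L+O(M)$.
\item[(e)] Every point of $\cS_n^\circ$ is within $O(M^2)$ of some $q_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Splits conserve the sum of the angles. The total increase of $\theta$ over a non-root piece is thus $(\xi\pi/2+\pi)-\pi/2=(\xi+1)\pi/2$. Over the root piece it is $K\pi/2$. Each edge has two copies in the floor, so \eqref{eq:area} gives the claim.

(b) Let $m$ be the minimum in the statement, and put $y=\rme^{M-m}$. By \eqref{eq:cost}, the arcs of $I_i,\dots,I_j$ have radius at most $y$. There are at most $12n$ of them, so $|\Re z-\Re z'|\leq24ny$. Go up from $z$ to height $24ny$, then across, then down to $z'$. This path has length at most $h(z)+h(z')-2m+2M+2\log(24n)+1$.

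(c) By (b), two good points above the same stretch are within $O(M)$ of each other. The piece $u$ has $O(M)$ stretches, and successive ones are joined through a gate. This proves the first claim.

A point of $X_u$ with $h<L(u)-2M$ that lies above an arc of radius $r$ has height more than $r\rme^M$. Such points fill an area of at most $2\rme^{-M}$ per arc.

A point of $X_u$ with $h>L(u)+2M$ is lower than all the inner vertices and gates of $u$. The lowest point of an arc is an endpoint, so this point lies above an arc ending at the leaf of $u$, on the side of the circle nearest to the leaf. If $r$ is the radius of that arc, the point has height $y<r\rme^{-M}\leq r/2$, and its horizontal distance to the leaf is at most $r-\sqrt{r^2-y^2}\leq y^2/r$. Such points fill an area of at most $2\rme^{-M}$ per piece. By \eqref{eq:horo}, they also lie in the horoball of the leaf.

The total area of the points that are not good is therefore $O(n\rme^{-M})=O(1)$.

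(d) The points where the floor touches $\R$ are $W$-periodic and lie outside the open discs, so $2\max_er_e\leq W$. Counting arcs gives $W\leq12n\max_er_e$. Hence $-\log W=\min L+O(M)$. The horoball $\mathfrak c_{n+1}$ is the image of $\{\Im z>W\}\subset\Omega$. The function $h$ is $1$-Lipschitz and decreases at unit speed along upward verticals, so $d(q_u,\mathfrak c_{n+1})=h(q_u)+\log W$.

(e) Let $z\in\cS_n^\circ$ lie above $I_i$. The proofs of (c) and (d) show that
\[
\min L-O(M)\leq h(z)\leq L(u_i)+2M .
\]
If $h(z)\geq L(u_i)$, then $z$ is good and (c) applies. Otherwise, let $j\geq i$ be the first index with $L(u_j)\leq\max(h(z),\min L)$. Adjacent pieces have labels within $M$ of each other. So $L(u_j)=h(z)+O(M)$, and $L(u_k)\geq h(z)-M$ for $i\leq k\leq j$. By (b), the point $z$ is within $O(M)$ of an endpoint of $I_j$, which is good.
\end{proof}

\subsection{Rerooting}

By Proposition \ref{prop:snake}, \eqref{eq:M} and Skorokhod's representation theorem, we may assume that \eqref{eq:snake} holds almost surely for $\mathfrak t_n$, and that $M_n^2/n^{1/4}\to0$ almost surely. Define
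\[
D_n(s,t)=n^{-1/4}\,d(q_{u(s)},q_{u(t)}).
\]
Apply Lemma \ref{lem:geo}(b) to endpoints of stretches, going both ways around the contour, and then use (c). This gives, almost surely and uniformly on $[0,1]^2$,
\begin{equation}\label{eq:upper}
D_n\leq\cwp D^\circ+o(1).
\end{equation}

\begin{proposition}\label{prop:metric}
We have $\sup_{[0,1]^2}|D_n-\cwp D^*|\to0$ in probability.
\end{proposition}

\begin{proof}
\emph{Upper bound.} The function $\overline D=\limsup_nD_n$ is a pseudo-metric, and it is at most $\cwp D^\circ$. We claim that $\overline D(s,t)=0$ when $s\sim t$ and $s<t$. The local minima of $\be$ are distinct, so $\be$ takes the value $\be_s$ at most once in $(s,t)$. Splitting the interval there, we may assume that $\be>\be_s$ on $(s,t)$.

Choose integer levels $\frac2\sigma\sqrt n\,(\be_s+\eps_n)$, with $\eps_n>0$ tending to $0$ slowly enough. Consider the excursion of $|u(\cdot)|$ above this level that straddles $(s+t)/2$. Its endpoints $s_n,t_n$ visit the same vertex, and they converge to $s,t$. By \eqref{eq:upper},
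\[
D_n(s,t)\leq D_n(s,s_n)+D_n(t_n,t)\longrightarrow0 .
\]
This proves the claim. By the definition of $D^*$, we get $\overline D\leq\cwp D^*$.

\emph{Two uniform points.} Let $U,V$ be uniform on $[0,1]$, independent of each other and of everything else. Let $\tilde u(t)$ be the $\lceil nt\rceil$th vertex of $\mathfrak t_n$ in depth-first order. The $k$th vertex in this order is first visited at contour step $2(k-1)$ minus its generation. Hence $\tilde u(t)=u(t+o(1))$ uniformly in $t$.

The cusps $i$ and $j$ contained in $\tilde u(U)$ and $\tilde u(V)$ are independent and uniform in $\{1,\dots,n\}$, and independent of $\cS_n$. Since the horocycles have length $1$, \eqref{eq:upper} and Lemma \ref{lem:geo}(d) give
\[
n^{-1/4}d(\mathfrak c_i,\mathfrak c_j)=D_n(U,V)+o(1),\qquad n^{-1/4}d(\mathfrak c_i,\mathfrak c_{n+1})\longrightarrow\cwp(Z_U-\min Z).
\]
Given $i\neq j$, an event of probability $1-1/n$, these two distances have the same law, because the cusps can be renumbered. By \eqref{eq:reroot}, it follows that $D_n(U,V)$ converges in law to $\cwp D^*(U,V)$.

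\emph{Conclusion.} Put $R_n=\arctan D_n(U,V)-\arctan(\cwp D^*(U,V))$. The second step gives $\E R_n\to0$, and the first gives $\E R_n^+\to0$. Hence $\E|R_n|\to0$, and $D_n\to\cwp D^*$ in measure on $[0,1]^2$, in probability. By \eqref{eq:upper} and the triangle inequality, the functions $D_n$ are asymptotically equicontinuous. The convergence is therefore uniform.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}

All distances in $\cS_n$ are now multiplied by $n^{-1/4}$. Recall that the distortion of a relation between two metric spaces is the supremum of the differences between the distances of related pairs.

The pairs $(q_{u(t)},\mathbf p(t))$, for $t\in[0,1]$, form a correspondence between $\{q_u:u\in\mathfrak t_n\}$ and $(\mathbf m_\infty,\cwp D^*)$. By Proposition \ref{prop:metric}, its distortion tends to $0$ in probability. By Lemma \ref{lem:geo}(e), the Hausdorff distance between $\{q_u\}$ and $\cS_n^\circ$ also tends to $0$. This proves the Gromov--Hausdorff convergence.

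For the Gromov--Prokhorov convergence, it suffices to couple the two measures so that a relation of distortion $o(1)$ has mass $1-o(1)$; see \cite{Jan}. Pick $U$ uniformly in $[0,1]$, and then pick $z$ in $X_{u(U)}$ proportionally to area. A piece $u$ is chosen with probability $\deg u/(2n-2)$, which by Lemma \ref{lem:geo}(a) is exactly its share of the area. So $(z,\mathbf p(U))$ is a coupling of the normalized area measure and $\mu$. By Lemma \ref{lem:geo}(c) and Proposition \ref{prop:metric}, the relation
\[
\{(z,\mathbf p(t)):\ t\in[0,1],\ z\text{ is a good point of }X_{u(t)}\}
\]
has mass $1-O(1/n)$, and its distortion tends to $0$ in probability. \qed

\begin{thebibliography}{99}

\bibitem{ABD} R.~Abraham, A.~Bouaziz and J.-F.~Delmas, \emph{Local limits of Galton--Watson trees conditioned on the number of protected nodes}, J. Appl. Probab. 54 (2017).

\bibitem{ADGM} L.~Addario-Berry, S.~Donderwinkel, C.~Goldschmidt and R.~Mitchell, \emph{Discrete snakes with globally centered displacements}, arXiv:2505.21823.

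\bibitem{Bea} A.~F.~Beardon, \emph{The Geometry of Discrete Groups}, Springer, 1983.

\bibitem{BE} B.~H.~Bowditch and D.~B.~A.~Epstein, \emph{Natural triangulations associated to a surface}, Topology 27 (1988).

\bibitem{BC} T.~Budd and N.~Curien, \emph{Random punctured hyperbolic surfaces \& the Brownian sphere}, arXiv:2508.18792.

\bibitem{BMZ} T.~Budd, T.~Meeusen and B.~Zonneveld, \emph{A tree bijection for the moduli space of genus-0 hyperbolic surfaces with boundaries}, arXiv:2512.09722.

\bibitem{Bus} P.~Buser, \emph{Geometry and Spectra of Compact Riemann Surfaces}, Birkh\"auser, 1992.

\bibitem{Jan} S.~Janson, \emph{On the Gromov--Prohorov distance}, arXiv:2005.13505.

\bibitem{Kes} H.~Kesten, \emph{Subdiffusive behavior of random walk on a random cluster}, Ann. Inst. H. Poincar\'e Probab. Statist. 22 (1986).

\bibitem{LG13} J.-F.~Le Gall, \emph{Uniqueness and universality of the Brownian map}, Ann. Probab. 41 (2013), 2880--2960.

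\bibitem{MM} J.-F.~Marckert and G.~Miermont, \emph{Invariance principles for random bipartite planar maps}, Ann. Probab. 35 (2007).

\bibitem{Mie08} G.~Miermont, \emph{Invariance principles for spatial multitype Galton--Watson trees}, Ann. Inst. H. Poincar\'e Probab. Statist. 44 (2008), 1128--1161.

\bibitem{Mie13} G.~Miermont, \emph{The Brownian map is the scaling limit of uniform random plane quadrangulations}, Acta Math. 210 (2013), 319--401.

\bibitem{Pen92} R.~C.~Penner, \emph{Weil--Petersson volumes}, J. Differential Geom. 35 (1992).

\bibitem{Pen12} R.~C.~Penner, \emph{Decorated Teichm\"uller Theory}, European Mathematical Society, 2012.

\bibitem{Riz} D.~Rizzolo, \emph{Scaling limits of Markov branching trees and Galton--Watson trees conditioned on the number of vertices with out-degree in a given set}, Ann. Inst. H. Poincar\'e Probab. Statist. 51 (2015).

\end{thebibliography}

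\end{document}
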